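\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\RS}{\mathcal{R}(S)}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Almost periodicity for KdV via Darboux transformations]
{Almost periodicity of solutions of the KdV equation via Darboux transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Binder, Damanik, Goldstein, and Lukic on existence, uniqueness, and almost periodicity in time for the KdV equation with reflectionless initial data. A Darboux transformation moves a single Dirichlet eigenvalue, and its size is controlled by the diagonal Green's function. Since these transformations commute, this one estimate turns the isospectral set into a compact abelian group, in which the KdV flow is a one-parameter subgroup. The argument needs neither finite gap theory, nor the Abel map, nor the time evolution of spectral data. It covers, in particular, small analytic quasiperiodic initial data with Diophantine frequency.
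\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We consider the initial value problem
\begin{equation}\label{KdV}
\partial_t u - 6u\partial_x u + \partial_x^3 u = 0, \qquad u(x,0) = V(x),
\end{equation}
for real-valued $V$. By a solution we mean a function $u:\R^2\to\R$ which has three derivatives in $x$ and one in $t$ and satisfies \eqref{KdV} pointwise. Uniqueness will refer to the class of solutions with
\begin{equation}\label{bdd}
u,\ \partial_x^3 u \in L^\infty(\R\times[-T,T]) \quad\text{for all } T<\infty.
\end{equation}

Smooth periodic initial data evolve almost periodically in time, by a theorem of McKean--Trubowitz \cite{McKT}, and so do the limit-periodic data studied by Egorova \cite{Eg}. Deift \cite{De} asked whether this remains true for almost periodic $V$. It is now known that some restriction on $V$ is needed \cite{CKV,Fail}. Binder--Damanik--Goldstein--Lukic \cite{BDGL} gave a positive answer under assumptions on the associated Schr\"odinger operator, and verified these assumptions for the small quasiperiodic data for which Damanik--Goldstein \cite{DG2} had constructed global solutions. Our purpose is to give a simpler proof of their results. We state the quasiperiodic one first, writing $\T=\R/2\pi\Z$ and $|n|=\sum_j|n_j|$ for $n\in\Z^\nu$.

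\begin{defi}
For $\omega\in\R^\nu$, $\ve>0$, and $0<\kappa_0\le1$, let $\cP(\omega,\ve,\kappa_0)$ be the set of real functions
\[
V(x)=\sum_{n\in\Z^\nu}c(n)e^{2\pi i n\omega x}, \qquad |c(n)|\le\ve e^{-\kappa_0|n|},
\]
equipped with the $L^\infty$ metric.
\end{defi}

\begin{theorem}[\cite{BDGL}]\label{TQ}
Let $0<a_0<1$ and $\nu<b_0<\infty$, and suppose that
\begin{equation}\label{dioph}
|n\omega|\ge a_0|n|^{-b_0}, \qquad n\in\Z^\nu\setminus\{0\}.
\end{equation}
There is $\ve_0(a_0,b_0,\kappa_0)>0$ such that the following hold for $\ve<\ve_0$ and $V\in\cP(\omega,\ve,\kappa_0)$.
\begin{enumerate}[(i)]
\item The problem \eqref{KdV} has exactly one solution $u$ satisfying \eqref{bdd}.
\item $u(\cdot,t)\in\cP(\omega,\sqrt{4\ve},\kappa_0/4)$ for all $t\in\R$.
\item $u(\cdot,t)=\cM(\alpha+\zeta t)$ for some $d\le\infty$, some $\alpha\in\T^d$ and $\zeta\in\R^d$, and a continuous map $\cM:\T^d\to\cP(\omega,\sqrt{4\ve},\kappa_0/4)$.
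\end{enumerate}
\end{theorem}

The general result is formulated in terms of the operator $H_V=-\partial_x^2+V$ on $L^2(\R)$ and its spectrum
\begin{equation}\label{S}
S=[\underline E,\infty)\setminus\bigcup_{j\in J}(E_j^-,E_j^+).
\end{equation}
Let $\gamma_j=E_j^+-E_j^-$, let $\eta_{j,l}$ be the distance between the $j$-th and $l$-th gaps, and put
\[
\eta_{j,0}=E_j^--\underline E, \qquad
C_j=(\eta_{j,0}+\gamma_j)^{1/2}\prod_{l\in J\setminus\{j\}}\Big(1+\frac{\gamma_l}{\eta_{j,l}}\Big)^{1/2}.
\]
We impose two conditions on $S$:
\begin{equation}\label{cond}
\sum_{j\in J}\gamma_j\,\frac{1+\eta_{j,0}}{\eta_{j,0}}\,C_j<\infty,
\qquad
\sum_{j\in J}(1+\eta_{j,0}^2)\gamma_j<\infty.
\end{equation}

\begin{theorem}\label{Tap}
Let $V$ be uniformly almost periodic, and suppose that $S=\sigma(H_V)=\sigma_{\ac}(H_V)$ satisfies \eqref{cond}. Then the following hold.
\begin{enumerate}[(i)]
\item The problem \eqref{KdV} has exactly one solution $u$ satisfying \eqref{bdd}.
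\item $u(\cdot,t)=\cM(\alpha+\zeta t)$ for some $\alpha\in\T^J$ and $\zeta\in\R^J$ and a continuous map $\cM:\T^J\to W^{4,\infty}(\R)$.
\item Each $u(\cdot,t)$ is uniformly almost periodic and has the same frequency module as $V$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~2]{BDGL}. The second condition in \eqref{cond} is assumed there, and the first is the product of two of the Craig-type conditions assumed there, namely
\[
\sum_{j}\gamma_j^{1/2}<\infty, \qquad \sup_j\gamma_j^{1/2}\,\frac{1+\eta_{j,0}}{\eta_{j,0}}\,C_j<\infty.
\]
We will not use the remaining Craig-type conditions of \cite{BDGL}, or the assumption that $S$ is a regular Parreau--Widom set.

\begin{remark}
Here, as in \cite{BDGL}, the equality $S=\sigma_{\ac}(H_V)$ serves to show, through Remling's theorem \cite{R07}, that $V$ is reflectionless on $S$. That theorem says that an almost periodic potential is reflectionless on an essential support of its absolutely continuous spectrum. We therefore understand the equality in the sense which this step requires in either paper: $S$ is an essential support of the absolutely continuous spectrum, and not merely its closed support. Theorems~\ref{TQ} and~\ref{TR} do not depend on this convention.
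\end{remark}

Both theorems follow from a statement about the set $\RS$ of reflectionless potentials with spectrum $S$, whose definition is recalled in Section~\ref{sec.2}. We call $S$ essentially closed if each nonempty relatively open subset of $S$ has positive Lebesgue measure; an absolutely continuous spectrum always has this property.

\begin{theorem}\label{TR}
Let $S$ be an essentially closed set of the form \eqref{S} which satisfies \eqref{cond}, and suppose that $\RS\neq\emptyset$. Then $\RS\subset C^4(\R)\cap W^{4,\infty}(\R)$. There are vectors $\delta,\zeta\in\R^J$ and a homeomorphism $\cM$ from $\T^J$ onto $\RS$, with the $W^{4,\infty}$ metric, such that for every $\alpha\in\T^J$ and $V=\cM(\alpha)$,
\begin{enumerate}[(i)]
\item $V(\cdot+x)=\cM(\alpha+\delta x)$ for all $x\in\R$;
\item $u(\cdot,t)=\cM(\alpha+\zeta t)$ is the unique solution of \eqref{KdV} satisfying \eqref{bdd}.
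\end{enumerate}
\end{theorem}

The proof in \cite{BDGL} derives equations of motion for the Dirichlet data from Rybkin's evolution of the Weyl matrix \cite{Ry}, shows that they are Lipschitz, approximates their trajectories by finite gap solutions, and linearizes them with the Abel map of Sodin--Yuditskii \cite{SY}. Luki\'c--Young \cite{LY} extended this approach to the KdV hierarchy. Eichinger--VandenBoom--Yuditskii \cite{EVY} obtained existence and almost periodicity for more general spectra, using function theory on Widom domains. That function theory also underlies the recent work of Damanik--Li--Strungaru \cite{DLS} on weaker forms of almost periodicity and the Toeplitz operator approach of Zhang \cite{Zh} to the NLS hierarchy. We do not aim at the generality of these papers.

Our argument runs as follows. If two potentials in $\RS$ differ only in the $j$-th Dirichlet eigenvalue, then one is a Darboux transform of the other. The same is then true of their images under any map $F$ which commutes with Darboux transformations. Monotonicity of the Weyl functions shows that this relation forces two potentials to be within distance $O(\gamma_jC_j/\eta_{j,0})$ in a suitable uniform metric. The bound is summable in $j$ and does not depend on $F$, so such maps are equicontinuous. It follows that $\RS$ is a compact abelian group on which Darboux transformations act as rotations. Finally, a Darboux transformation at a large negative energy is, up to a translation, one step of Euler's method for \eqref{KdV}. Hence the KdV flow exists and consists of rotations.

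Several of the ingredients are classical. The product and trace formulas and the Dubrovin equation in Section~\ref{sec.2} are, in this generality, due to Craig \cite{Cr}. The transformation which moves one Dirichlet eigenvalue was used by Finkel--Isaacson--Trubowitz \cite{FIT} to describe periodic isospectral sets, and was studied for general potentials by Gesztesy--Simon--Teschl \cite{GST}. McKean \cite{McK} proposed to regard Darboux transformations as the addition law on a spectral class, with the KdV flows as infinitesimal additions. A similar idea is present in the work of Segal--Wilson \cite{SW} and Kotani \cite{K18}. The substitution in Lemma~\ref{Leuler} is Gardner's \cite{MGK}. Our uniqueness proof is the usual energy estimate with a slowly varying weight. As in Chapouto--Killip--Vi\c{s}an \cite{CKV}, who prove a much stronger result, it relies on one derivative falling on the weight. What appears to be new is the equicontinuity argument of Section~\ref{sec.4}, which takes the place of Jacobi inversion.

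The proof of Theorem~\ref{TR} takes for granted only basic Weyl theory, Crum's Wronskian identities, and Pontryagin's characterization of tori. For Theorem~\ref{TQ} we also need, as \cite{BDGL} does, the known spectral theory of $H_V$ for small quasiperiodic $V$.

Section~\ref{sec.2} collects the basic properties of $\RS$, and Section~\ref{sec.3} describes the action of Darboux transformations on it. Section~\ref{sec.4} contains the main estimate and constructs the group. In Section~\ref{sec.5} we find the KdV flow in this group and prove Theorems~\ref{TR} and~\ref{Tap}. Theorem~\ref{TQ} is deduced in Section~\ref{sec.6}. In Sections~\ref{sec.2}--\ref{sec.5}, $S$ is as in Theorem~\ref{TR}.

\section{Reflectionless Potentials and Their Dirichlet Data}\label{sec.2}

In this section, we show that $\RS$ is a compact set of $C^4$ functions, each determined by its Dirichlet data. Primes denote derivatives in $x$, and $\Wr$ denotes the Wronskian, so that $\Wr(f,g)=fg'-f'g$.

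We first recall some Weyl theory; see, e.g., \cite[Chapter~9]{Te}. Let $W$ be real, bounded, and continuous. For $z\notin\sigma(H_W)$, the equation $-y''+Wy=zy$ has linearly independent Weyl solutions $\psi_\pm(x;z)$, unique up to constant factors, which are square integrable at $\pm\infty$ together with their derivatives. Locally, they can be chosen analytic in $z$ and real for real $z$. The Weyl functions and the diagonal Green's function are
\[
m_\pm(x;z)=\frac{\psi_\pm'}{\psi_\pm}, \qquad
G(x;z)=\frac{\psi_+\psi_-}{\Wr(\psi_+,\psi_-)}=\frac1{m_--m_+}.
\]
The functions $m_+$, $-m_-$, and $G$ are Herglotz in $z$, so in a gap they are strictly increasing away from their poles. The function $G$ is analytic off the spectrum and positive below it. The pair $m_\pm(0;\cdot)$ determines $W$ by the Borg--Marchenko theorem, and the Neumann series for the resolvent gives
\begin{equation}\label{neumann}
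2\kappa G(x;-\kappa^2)=1-\tfrac12W(x)\kappa^{-2}+o(\kappa^{-2}), \qquad \kappa\to\infty.
\end{equation}

Suppose that uniformly bounded potentials $W_n$ with $\sigma(H_{W_n})\subset S$ converge to $W$ uniformly on compacts. Then the resolvents converge strongly, and $\sigma(H_W)\subset S$. For compactly supported $f$, the function $(H_W-z)^{-1}f$ is a multiple of $\psi_\pm$ near $\pm\infty$. It follows that the direction of $(\psi_\pm(x;z),\psi_\pm'(x;z))$, and hence $G(x;z)$, is jointly continuous in $z\notin S$ and $W$ along such sequences.

\begin{defi}
$\RS$ is the set of real, bounded, continuous $W$ such that $\sigma(H_W)\subset S$ and, for every $x$, $\operatorname{Re}G(x;\lambda+i0)=0$ for a.e.\ $\lambda\in S$. Until further notice it carries the topology of uniform convergence on compacts.
\end{defi}

Let $W\in\RS$. Since $G$ is real on $S\setminus\sigma(H_W)$ and cannot vanish on a set of positive measure, we have in fact $\sigma(H_W)=S$. For a.e.\ $\lambda\in S$, the function $G(\cdot;\lambda+i0)$ is imaginary at rational $x$ and hence everywhere. Thus $m_--m_+=1/G$ is imaginary and $m_-+m_+=G'/G$ is real, which gives the other familiar form of the reflectionless property,
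\begin{equation}\label{refl}
m_-(0;\lambda+i0)=\overline{m_+(0;\lambda+i0)} \quad\text{for a.e. }\lambda\in S.
\end{equation}

For each $j$ there is a unique $\mu_j=\mu_j(x)\in[E_j^-,E_j^+]$ such that $G(x;\cdot)$ is negative on $(E_j^-,\mu_j)$ and positive on $(\mu_j,E_j^+)$. The argument of $G$ is then known a.e.\ on $\R$, so the exponential Herglotz representation and \eqref{neumann} yield
\begin{equation}\label{product}
\begin{split}
2\sqrt{\underline E-z}\;G(x;z)
&=\exp\bigg(\frac12\sum_{j}\int_{E_j^-}^{E_j^+}\frac{\sgn(\mu_j-\lambda)}{\lambda-z}\,d\lambda\bigg)\\
&=\prod_j\frac{\mu_j-z}{\sqrt{(E_j^--z)(E_j^+-z)}}.
\end{split}
\end{equation}
Comparison with the second term of \eqref{neumann} gives the trace formula
\begin{equation}\label{trace}
W(x)=\underline E+\sum_j\big(E_j^-+E_j^+-2\mu_j(x)\big).
\end{equation}
In particular, $\RS$ is uniformly bounded. For $z$ in the $j$-th gap and $l\ne j$, the square of the $l$-th factor in \eqref{product} lies between $(1+\gamma_l/\eta_{j,l})^{-1}$ and $1+\gamma_l/\eta_{j,l}$. With $s_j(z)=\sqrt{(z-E_j^-)(E_j^+-z)}$, we therefore have
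\begin{equation}\label{Gbounds}
\frac1{C_j}\,\frac{|z-\mu_j|}{2s_j(z)}\le|G(x;z)|\le\frac{C_j}{\eta_{j,0}}\,\frac{|z-\mu_j|}{2s_j(z)},
\qquad z\in(E_j^-,E_j^+).
\end{equation}

If $\mu_j(x)$ lies in the open gap, there is exactly one sign $\sigma_j=\sigma_j(x)$ with $\psi_{\sigma_j}(x;\mu_j)=0$. We encode the Dirichlet data $(\mu_j,\sigma_j)$ by angles $\varphi_j\in\T$, defined by
\[
\mu_j=E_j^-+\gamma_j\cos^2(\varphi_j/2), \qquad \sigma_j=\sgn\sin\varphi_j;
\]
no sign is needed at a gap edge. Taking $x=0$ defines a map
\[
B:\RS\to\T^J, \qquad B(W)=(\varphi_j(0))_{j\in J}.
\]
It is continuous for the product topology. Indeed, $\mu_j(0)$ is continuous in $W$ because $G(0;z)$ is continuous in $W$ and strictly increasing in $z$, and $\sigma_j(0)$ is locally constant where defined because $\psi_{-\sigma_j}(0;\mu_j)\ne0$ is an open condition. Applying this to translates shows that $\varphi_j(x)$ is continuous in $x$.

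\begin{prop}\label{Pcompact}
The set $\RS$ is compact, the map $B$ is injective, and the elements of $\RS$ are $C^1$ functions with uniformly bounded derivatives.
\end{prop}

\begin{proof}
If $\mu_j(x)$ is in the open gap, then $G'(x;z)=-\sigma_j$ at $z=\mu_j(x)$. By the implicit function theorem and \eqref{Gbounds},
\begin{equation}\label{dubrovin}
\mu_j'=\frac{\sigma_j}{\partial_zG(x;\mu_j)}, \qquad |\mu_j'|\le2C_js_j(\mu_j)\le\gamma_jC_j.
\end{equation}
Suppose instead that $\mu_j(x_0)$ is a gap edge. If $x$ is near $x_0$ and $\mu_j(x)\ne\mu_j(x_0)$, integrate \eqref{dubrovin} from $x$ to the nearest point at which $\mu_j$ equals $\mu_j(x_0)$. Since $s_j$ vanishes at the edges, this gives $\mu_j(x)-\mu_j(x_0)=o(|x-x_0|)$. So $\mu_j\in C^1(\R)$, with $\mu_j'=0$ whenever $\mu_j$ is at an edge.

As $\sum\gamma_jC_j<\infty$, we may differentiate \eqref{trace} and the logarithm of \eqref{product} term by term. The first gives the $C^1$ bound. The second gives
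\[
m_-+m_+=\frac{G'}{G}=\sum_j\frac{\mu_j'}{\mu_j-z}, \qquad z\notin\R.
\]
By \eqref{product} and \eqref{dubrovin}, $B(W)$ thus determines both $m_--m_+$ and $m_-+m_+$ at $x=0$, and hence $W$.

By the Arzel\`a--Ascoli theorem, any sequence in $\RS$ has a subsequence converging uniformly on compacts to some $W$, and $\sigma(H_W)\subset S$. For fixed $x$, pass to a further subsequence along which every $\mu_j(x)$ converges. Then the Green's function of $W$ has the form \eqref{product}, so its argument is $\pi/2$ a.e.\ on $S$. Hence $W\in\RS$.
\end{proof}

It will be convenient to measure uniform closeness of potentials by the metric
\[
\rho(W,\tilde W)=\sup_{|x-y|\le1}\bigg|\int_x^y(W-\tilde W)\bigg|.
\]
As a supremum of continuous functions, $\rho$ is lower semicontinuous on $\RS\times\RS$.

\begin{lemma}\label{Lsmooth}
The set $\RS$ is contained in $C^4(\R)$ and is bounded in $W^{4,\infty}(\R)$. On $\RS$, convergence in $\rho$ implies convergence in $W^{4,\infty}(\R)$.
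\end{lemma}

\begin{proof}
Call a function of $x$ which depends on $W\in\RS$ \emph{tame} if it has a bound and a modulus of continuity on $\R$ which are independent of $W$. By \eqref{cond}, $1+\lambda^2$ is integrable over the union of the gaps. Expanding $(\lambda+\kappa^2)^{-1}$ in \eqref{product}, we obtain, uniformly in $x$,
\[
f:=2\kappa G(x;-\kappa^2)=1+g_1\kappa^{-2}+g_2\kappa^{-4}+g_3\kappa^{-6}+o(\kappa^{-6}), \qquad g_1=-W/2.
\]
Each $g_n$ is a continuous function on the compact space $\prod_j[E_j^-,E_j^+]$, evaluated at $(\mu_j(x))_j$. By \eqref{dubrovin}, it is tame.

Being a product of two solutions, $f$ satisfies $f'''=4((\kappa^2+W)f)'-2W'f$. Comparing coefficients in the sense of distributions gives
\[
g_n'''=4(g_{n+1}+Wg_n)'-2W'g_n, \qquad n=1,2.
\]
So $g_n''$ is the sum of a tame function and a function with uniformly bounded derivative. Since $g_n$ is uniformly bounded, so is $g_n''$. Thus $W''=-2g_1''$ and $g_2''$ are tame. The equation for $n=1$ integrates to $W''=3W^2-8g_2+\mathrm{const}$. Hence $W^{(4)}=3(W^2)''-8g_2''$ is tame, and then so are all lower derivatives of $W$.

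If a sequence of functions has a common modulus of continuity, and its integrals over intervals of length at most $1$ tend to $0$ uniformly, then it tends to $0$ uniformly. When $\rho(W_k,W)\to0$, this applies in turn to $(W_k-W)^{(n)}$ for $n=0,\dots,4$.
\end{proof}

\section{Darboux Transformations and the Motion of One Dirichlet Eigenvalue}\label{sec.3}

In this section, we show that Darboux transformations act on $\RS$, commute, and can be used to move the Dirichlet data one gap at a time; compare \cite{FIT,GST,McK}.

A \emph{Darboux transformation} is specified by $n\in\{1,2\}$ pairs $(\lambda_i,\epsilon_i)$, each consisting of an energy and a sign. For a \emph{single} transformation, $n=1$ and $\lambda_1<\underline E$. For a \emph{double} transformation, $n=2$ and $\lambda_1=a$, $\lambda_2=b$ are distinct points of the same gap $(E_j^-,E_j^+)$. Given $W\in\RS$, put $\psi_i=\psi_{\epsilon_i}(\cdot;\lambda_i)$ and
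\[
\Delta=\Wr(\psi_1,\dots,\psi_n), \qquad DW=W-2(\Delta'/\Delta)', \qquad Ly=\frac{\Wr(\psi_1,\dots,\psi_n,y)}{\Delta}.
\]

The function $\Delta$ has no zeros. For $n=1$ this follows from $G(x;\lambda_1)>0$. For $n=2$, a zero at $x_0$ would mean that $\psi_1$ and $\psi_2$ satisfy the same real boundary condition at $x_0$. Imposing that condition on both sides of $x_0$ would produce an operator with eigenvalues $a$ and $b$. But the resolvent of this operator differs from that of $H_W$ by rank one, so it has at most one eigenvalue in each gap.

The identities of Darboux and Crum \cite{Crum} state that $L$ takes solutions of $-y''+Wy=zy$ to solutions of the same equation with potential $DW$, and that
\begin{equation}\label{crum}
\Wr(Ly_1,\dots,Ly_k)=\Wr(\psi_1,\dots,\psi_n,y_1,\dots,y_k)/\Delta.
\end{equation}
For two solutions with the same energy $z$, this becomes $\Wr(Ly_1,Ly_2)=p(z)\Wr(y_1,y_2)$, where $p(z)=\prod_i(z-\lambda_i)$. For $n=1$ we have $Ly=y'-(\psi_1'/\psi_1)y$. For $n=2$ and a solution $y$ with energy $z$, eliminating second derivatives gives
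\begin{equation}\label{double}
\Delta'=(a-b)\psi_1\psi_2, \qquad Ly=(a-z)y-(a-b)\frac{\psi_2\Wr(\psi_1,y)}{\Delta}.
\end{equation}

\begin{prop}\label{Pdarboux}
Darboux transformations are continuous maps of $\RS$ into itself. They commute with translations and with each other.
\end{prop}

\begin{proof}
Commutation with translations is clear. On solutions with a given energy, $Ly$ is a linear combination of $y$ and $y'$. Its coefficients at $x$, and also $DW(x)$, are continuous functions of $W(x)$, the $\lambda_i$, and the directions of the vectors $(\psi_i(x),\psi_i'(x))$. They are therefore continuous functions of the $\lambda_i$ and of the translate $W(\cdot+x)\in\RS$. It follows that $DW$ depends continuously on $W$ and the $\lambda_i$. Since $\RS$ is compact, it also follows that $DW$ and the coefficients are bounded in $x$.

Consequently, $L\psi_\pm$ is square integrable at $\pm\infty$. For nonreal $z$, the diagonal Green's function of $DW$ is thus
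\begin{equation}\label{newG}
\tilde G(x;z)=\frac{L\psi_+(x;z)\,L\psi_-(x;z)}{p(z)\Wr(\psi_+,\psi_-)}.
\end{equation}
Since $L\psi_i=0$, the numerator vanishes at the zeros of $p$. Hence $\tilde G(x;\cdot)$ is analytic on $\IC\setminus S$ for every $x$, and $\sigma(H_{DW})\subset S$. With the normalization $\psi_\pm(0;z)=1$, \eqref{refl} says that $\psi_-=\overline{\psi_+}$ at $\lambda+i0$ for a.e.\ $\lambda\in S$. At such points the numerator in \eqref{newG} is real and the denominator is imaginary. Therefore $DW\in\RS$.

Let $\hat D$ be a second transformation, built for $W$ from Weyl solutions $\hat\psi_1,\dots,\hat\psi_k$. If it shares no energy with $D$, then $L\hat\psi_1,\dots,L\hat\psi_k$ are the corresponding Weyl solutions for $DW$. By \eqref{crum},
\[
\hat DDW=W-2\big(\log|\Wr(\psi_1,\dots,\psi_n,\hat\psi_1,\dots,\hat\psi_k)|\big)''=D\hat DW.
\]
The general case follows by continuity in the energies.
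\end{proof}

\begin{lemma}\label{Lmove}
Let $a\ne b$ lie in $(E_j^-,E_j^+)$, and let $D$ be the double transformation specified by $(a,\sigma)$ and $(b,-\tilde\sigma)$. If the $j$-th Dirichlet datum of $W\in\RS$ at $x=0$ is $(a,\sigma)$, then that of $DW$ is $(b,\tilde\sigma)$. The other components of $B(W)$ and $B(DW)$ agree.
\end{lemma}

\begin{proof}
Since $\psi_1(0)=0$, \eqref{double} gives $Ly(0)=(b-z)y(0)$. By \eqref{newG},
\[
\tilde G(0;z)=\frac{b-z}{a-z}\,G(0;z).
\]
So $\mu_j$ moves to $b$ and the other $\mu_l$ stay fixed. If $l\ne j$ and $\mu_l$ is in the open gap, then $L\psi_{\sigma_l}(0;\mu_l)=0$, so $\sigma_l$ stays fixed. Finally, \eqref{double} with the roles of $\psi_1$ and $\psi_2$ exchanged shows that $L\psi_{\tilde\sigma}(\cdot;b)$ is a nonzero multiple of $\psi_1/\Delta$. This Weyl solution for $DW$ vanishes at $0$, so the new sign is $\tilde\sigma$.
\end{proof}

Call $\varphi\in\T^J$ \emph{generic} if no $\varphi_j$ lies in $\pi\Z$. By Lemma~\ref{Lmove}, if $B(W)$ is generic, then any generic point which differs from it in finitely many components can be reached by applying finitely many Darboux transformations to $W$.

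\begin{prop}\label{Phomeo}
The map $B:\RS\to\T^J$ is a homeomorphism.
\end{prop}

\begin{proof}
By Proposition~\ref{Pcompact}, it suffices to show that the range is dense, and for that we only need one generic point in it. Take $W\in\RS$ and suppose that $\mu_j(x)$ equals a gap edge $E$ on an open interval $I$. For $z$ in the $j$-th gap, $m_\pm(\cdot;z)$ then have no poles on $I$. Fix a real $\chi\in C_c^\infty(I)$, $\chi\not\equiv0$. Multiplying the Riccati equation $m_\pm'+m_\pm^2=W-z$ by $\chi^2$ and integrating by parts gives
\[
\int m_\pm^2\chi^2\le2\int(W-z)\chi^2+4\int(\chi')^2.
\]
So $\int\chi^2G^{-2}$ stays bounded as $z\to E$. This is impossible, since $G\to0$ uniformly on $I$ by \eqref{Gbounds}. Thus each of the closed sets $\{x:\mu_j(x)=E_j^\pm\}$ has empty interior. By Baire's theorem, $B(W(\cdot+x))$ is generic for some $x$.
\end{proof}

\section{Equicontinuity and the Group Structure of the Isospectral Torus}\label{sec.4}

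In this section, we prove that translations and Darboux transformations are rotations of a torus. We start by bounding the size of a double transformation. It is essential that the bound holds for every $W\in\RS$, wherever its Dirichlet eigenvalues are.

\begin{lemma}\label{Lkey}
Let $D$ be the double transformation specified by $(a,+)$ and $(b,-)$, where $a\ne b$ lie in the $j$-th gap. For all $W\in\RS$ and $x\in\R$,
\begin{equation}\label{key}
\bigg|\frac{\Delta'(x)}{\Delta(x)}\bigg|\le|a-b|\max\big(|G(x;a)|,|G(x;b)|\big).
\end{equation}
Consequently, with $\ell_j=2\gamma_jC_j/\eta_{j,0}$,
\begin{equation}\label{step}
\rho(DW,W)\le\ell_j\,\frac{|a-b|}{\min(s_j(a),s_j(b))}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and drop it from the notation. By \eqref{double}, we may assume that $\psi_1\psi_2\ne0$, and then
\[
\frac{\Delta'}{\Delta}=\frac{a-b}{N}, \qquad N=m_-(b)-m_+(a).
\]
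At most one of $m_\pm$ has a pole in the gap. The two cases are exchanged by reflection in $x$, so assume that $m_-$ has none. Then $G(a)\ne0$ and
\[
N=\frac1{G(a)}+\big(m_-(b)-m_-(a)\big).
\]
Since $m_-$ decreases, the second term has the sign of $a-b$. If $G(a)$ has this sign too, then $|N|\ge1/|G(a)|$. Otherwise, since $G$ increases, it has the sign of $b-a$ on the whole closed interval between $a$ and $b$. Then $m_+$ has no pole on that interval and increases there. Both terms in
\[
N=\frac1{G(b)}+\big(m_+(b)-m_+(a)\big)
\]
now have the sign of $b-a$, so $|N|\ge1/|G(b)|$. This proves \eqref{key}. The definition of $D$ gives $\rho(DW,W)\le4\|\Delta'/\Delta\|_\infty$, and \eqref{step} follows from \eqref{Gbounds}.
\end{proof}

Note that $\sum_j\ell_j<\infty$ by \eqref{cond}. We write $\|\cdot\|_\T$ for the distance to $0$ in $\T$.

\begin{prop}\label{Pequi}
Let $F:\RS\to\RS$ be continuous and commute with all Darboux transformations. If $\varphi=B(W)$ and $\tilde\varphi=B(\tilde W)$, then
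\begin{equation}\label{equi}
\rho(FW,F\tilde W)\le\sum_{j\in J}\ell_j\|\varphi_j-\tilde\varphi_j\|_\T.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\varphi$ and $\tilde\varphi$ differ only in the $j$-th component, and that the corresponding data are $(a,\sigma)$ and $(b,\sigma)$, with $a,b$ in the open gap. By Lemma~\ref{Lmove} and the injectivity of $B$, we have $\tilde W=DW$, where $D$ is specified by $(a,\sigma)$ and $(b,-\sigma)$. Hence $F\tilde W=D(FW)$. Lemma~\ref{Lkey}, applied to the potential $FW$, bounds $\rho(FW,F\tilde W)$ by the right-hand side of \eqref{step}. We use this bound on each piece of a partition of the interval between $a$ and $b$, and let the mesh tend to zero. The result is
\[
\rho(FW,F\tilde W)\le\ell_j\bigg|\int_a^b\frac{d\lambda}{s_j(\lambda)}\bigg|=\ell_j\|\varphi_j-\tilde\varphi_j\|_\T.
\]

By Proposition~\ref{Phomeo}, the left-hand side of \eqref{equi} is lower semicontinuous in $(\varphi,\tilde\varphi)$, and the right-hand side is continuous. So the bound persists when $a$ or $b$ is a gap edge. By the triangle inequality, \eqref{equi} then holds whenever $\varphi$ and $\tilde\varphi$ differ in finitely many components. Such pairs are dense, so it holds in general.
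\end{proof}

Taking $F$ to be the identity and using Lemma~\ref{Lsmooth}, we see that on $\RS$, uniform convergence on compacts is equivalent to convergence in $\rho$, in $L^\infty$, and in $W^{4,\infty}$. We will no longer distinguish between them.

Let $\Gamma$ be the closure, under uniform convergence of maps $\RS\to\RS$, of the set of finite compositions of translations and Darboux transformations.

\begin{prop}\label{Pgroup}
$\Gamma$ is a topological group isomorphic to $\T^J$. For each $W\in\RS$, the map $F\mapsto FW$ is a homeomorphism from $\Gamma$ onto $\RS$.
\end{prop}

\begin{proof}
By Proposition~\ref{Pdarboux}, $\Gamma$ is a commutative semigroup with identity. By Proposition~\ref{Pequi} and the Arzel\`a--Ascoli theorem, it is compact. The set $\{(W,FW):W\in\RS,\ F\in\Gamma\}$ is therefore compact. It contains all pairs whose Dirichlet data are generic and differ in finitely many components, so it is all of $\RS\times\RS$. In other words, $\Gamma W=\RS$ for every $W$.

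If $F_1W=F_2W$, then by commutativity $F_1$ and $F_2$ agree on $\Gamma W$, so $F_1=F_2$. Thus $F\mapsto FW$ is a continuous bijection, and hence a homeomorphism. Given $F\in\Gamma$, choose $\hat F\in\Gamma$ with $\hat F(FW)=W$; then $\hat FF$ is the identity. Inversion is continuous, since its graph is closed and $\Gamma$ is compact.

So $\Gamma$ is a compact abelian group which is homeomorphic to $\T^J$. By a theorem of Pontryagin \cite[Chapter~8]{HM}, a compact metrizable abelian group which is connected and locally connected is isomorphic to a finite or countable product of circles. Comparing fundamental groups shows that the number of circles is $|J|$.
\end{proof}

\section{The KdV Flow as a One-Parameter Subgroup}\label{sec.5}

In this section, we construct the KdV flow inside $\Gamma$, prove uniqueness, and deduce Theorems~\ref{TR} and~\ref{Tap}. Write
\[
K(W)=6WW'-W''',
\]
so that the KdV equation reads $\partial_tu=K(u)$. The map $K:\RS\to L^\infty(\R)$ is continuous.

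For small $h>0$, let $\kappa=1/(2h)$, let $D$ be the single Darboux transformation specified by $(-\kappa^2,-)$, and define $F_h\in\Gamma$ by $F_hW=(DW)(\cdot+2h)$.

\begin{lemma}\label{Leuler}
As $h\to0$, we have $F_hW=W+\frac23h^3K(W)+O(h^4)$ in $L^\infty(\R)$, uniformly in $W\in\RS$.
\end{lemma}

\begin{proof}
Write $m=m_-(\cdot;-\kappa^2)=\kappa+hr$. The equations $m'+m^2=W+\kappa^2$ and $DW=W-2m'$ become
\begin{equation}\label{gardner}
W=r+hr'+h^2r^2, \qquad DW=r-hr'+h^2r^2.
\end{equation}

We claim that $r$ is bounded in $W^{4,\infty}$, uniformly in $W$ and small $h$. For fixed $h$, the function $m$ is bounded by the proof of Proposition~\ref{Pdarboux}, so $r\in C^5\cap W^{5,\infty}$ by \eqref{gardner}. To get uniform bounds, recall that a bounded $C^1$ function approaches its supremum, and its infimum, along a sequence on which its derivative tends to $0$. For $\kappa^2>\|W\|_\infty$, the solution $\psi_-$ may be taken positive, and it is convex and decays at $-\infty$, so $m>0$. The Riccati equation now gives $|m^2-\kappa^2|\le\|W\|_\infty$, and hence $|r|\le2\|W\|_\infty$. For $n=1,\dots,4$, the function $y=r^{(n)}$ satisfies
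\[
hy'+(1+2h^2r)y=W^{(n)}-h^2\sum_{i=1}^{n-1}\binom ni r^{(i)}r^{(n-i)}.
\]
Once $1+2h^2r\ge1/2$, the same observation bounds $\|y\|_\infty$ by twice the $L^\infty$ norm of the right-hand side. The claim follows by induction from Lemma~\ref{Lsmooth}.

By \eqref{gardner} and Taylor's formula,
\begin{align*}
DW(x+h)-W(x-h)
&=\big[r(x+h)-r(x-h)\big]-h\big[r'(x+h)+r'(x-h)\big]\\
&\qquad+h^2\big[r(x+h)^2-r(x-h)^2\big]\\
&=\big(2hr'+\tfrac13h^3r'''\big)-\big(2hr'+h^3r'''\big)+4h^3rr'+O(h^4)\\
&=\tfrac23h^3K(r)(x)+O(h^4).
\end{align*}
The left-hand side is $(F_hW-W)(x-h)$. Since $r-W=O(h)$ in $W^{3,\infty}$ by \eqref{gardner}, and $K(W)$ has a uniformly bounded derivative, we have $K(r)(x)=K(W)(x-h)+O(h)$.
\end{proof}

\begin{prop}\label{Pflow}
There is a continuous homomorphism $\Phi:\R\to\Gamma$ such that, for every $V\in\RS$, the function $u(\cdot,t)=\Phi(t)V$ solves \eqref{KdV} and satisfies \eqref{bdd}.
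\end{prop}

\begin{proof}
Let $\tau=\frac23h^3$. Since $\Gamma$ is a group, $\Phi_h(t)=F_h^{\lfloor t/\tau\rfloor}$ is defined for all $t\in\R$. Summing the estimate of Lemma~\ref{Leuler} along an orbit gives, uniformly in $V$,
\[
\Phi_h(t)V-\Phi_h(s)V=\int_s^tK(\Phi_h(\theta)V)\,d\theta+O(h|t-s|+\tau).
\]
In particular, the left-hand side is $O(|t-s|+\tau)$. As $\Gamma$ is compact, the Arzel\`a--Ascoli argument yields a sequence $h\to0$ along which $\Phi_h$ converges, uniformly on compacts, to a continuous map $\Phi:\R\to\Gamma$. This is a homomorphism, because $\Phi_h(t+s)$ and $\Phi_h(t)\Phi_h(s)$ differ by at most one factor $F_h$, and $F_h$ tends to the identity. In the limit,
\[
\Phi(t)V=V+\int_0^tK(\Phi(\theta)V)\,d\theta.
\]
The integrand is continuous, so $u$ solves \eqref{KdV}. The bounds \eqref{bdd} follow from Lemma~\ref{Lsmooth}.
\end{proof}

Uniqueness requires no spectral assumptions.

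\begin{prop}\label{Punique}
For any $V$, the problem \eqref{KdV} has at most one solution satisfying \eqref{bdd}.
\end{prop}

\begin{proof}
Let $w$ be the difference and $v$ the sum of two such solutions, and fix $T$. On $\R\times[-T,T]$, their first three derivatives in $x$ are bounded by interpolation, and $\partial_tw=-w'''+3(vw)'$ is bounded as well. This justifies the integrations below. We have
\[
\partial_t(w^2)=\tfrac12(w^2)'''-3(ww'')'+3(vw^2)'+3v'w^2.
\]
For $R\ge1$, let $\chi(x)=1/\cosh(x/R)$ and $I(t)=\int w^2\chi\,dx$. Then $I$ is Lipschitz, $I(0)=0$, and for a.e.\ $t$,
\[
\frac{dI}{dt}=\int w^2\big(-\tfrac12\chi'''-3v\chi'+3v'\chi\big)\,dx+3\int ww''\chi'\,dx.
\]
Here $|\chi'|\le\chi/R$ and $|\chi'''|\le5\chi$. Moreover, $|ww''\chi'|\le(w^2+R^{-2}(w'')^2)\chi$ and $\int\chi=\pi R$. Hence $|dI/dt|\le C(I+1/R)$ with $C$ independent of $R$. Gronwall's inequality gives $I(t)\le e^{CT}/R$, and letting $R\to\infty$ shows that $w=0$.
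\end{proof}

\begin{proof}[Proof of Theorem~\ref{TR}]
The regularity statement is in Lemma~\ref{Lsmooth}. Fix $W\in\RS$ and an isomorphism $\iota:\T^J\to\Gamma$, and put $\cM(\alpha)=\iota(\alpha)W$. By Proposition~\ref{Pgroup}, $\cM$ is a homeomorphism, and $\iota(\beta)\cM(\alpha)=\cM(\alpha+\beta)$. Every continuous homomorphism $\R\to\T^J$ is linear. So translation by $x$ equals $\iota(\delta x)$, and $\Phi(t)=\iota(\zeta t)$, for some $\delta,\zeta\in\R^J$. Propositions~\ref{Pflow} and~\ref{Punique} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tap}]
The set $S$ is essentially closed, and $V\in\RS$ by Remling's theorem, as recalled in the introduction. Theorem~\ref{TR} gives (i), (ii), and the almost periodicity of $u(\cdot,t)=\Phi(t)V$ in $x$. The map $\Phi(t)$ is a homeomorphism of $\RS$ which commutes with translations. Hence, for any sequence $x_n$, we have $V(\cdot+x_n)\to V$ uniformly if and only if $u(\cdot+x_n,t)\to u(\cdot,t)$ uniformly. This is the standard criterion for two almost periodic functions to have the same frequency module \cite[Theorem~4.5]{Fi}.
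\end{proof}

\section{Application to Small Quasiperiodic Potentials}\label{sec.6}

In this section, we deduce Theorem~\ref{TQ} from Theorem~\ref{TR}. Let $\omega$ satisfy \eqref{dioph}, let $V\in\cP(\omega,\ve,\kappa_0)$, and put $S=\sigma(H_V)$. For $\ve<\ve_0(a_0,b_0,\kappa_0)\le1$, the following facts about $H_V$ are known.
\begin{enumerate}[(a)]
\item The spectrum is purely absolutely continuous, and the Lyapunov exponent vanishes on $S$ \cite{El}. By Kotani's theorem \cite{K84}, almost every potential in the hull of $V$ therefore belongs to $\RS$.
\item The gaps can be labelled by a set $J\subset\Z^\nu\setminus\{0\}$ in such a way that, with constants $a,c>0$ and $b\ge1$,
\[
\gamma_m\le2\ve e^{-\kappa_0|m|/2}, \qquad
\eta_{m,n}\ge a\max(|m|,|n|)^{-b}, \qquad
a|m|^{-b}\le\eta_{m,0}\le c|m|^2
\]
for distinct $m,n\in J$; see \cite[Theorems~A and~B]{DG1} and \cite[Theorem~G]{DGL1}.
\item Every $W\in\RS$ has the form $W(x)=\sum_nd(n)e^{2\pi in\omega x}$, with $|d(n)|\le\sqrt{2\ve}\,e^{-\kappa_0|n|/2}$ for $n\ne0$ \cite[Theorem~I]{DGL2}.
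\end{enumerate}
In these references $V$ may be normalized to have mean zero, which only shifts the spectrum. In \cite{DGL2}, each component of $\omega$ is also taken to be a Diophantine number. This is arranged by the scaling $W\mapsto s^2W(s\,\cdot)$ with almost any $s\in(1,2)$. The scaling preserves \eqref{dioph} and the reflectionless property and replaces $\ve$ by $s^2\ve$, and undoing it only improves the bound in (c).

\begin{proof}[Proof of Theorem~\ref{TQ}]
We use the inequality $\log(1+y)\le y^\theta/\theta$, valid for $y\ge0$ and $0<\theta\le1$, with $\theta=1/(2b)$. By (b),
\[
\sum_{n\ne m}\log\Big(1+\frac{\gamma_n}{\eta_{m,n}}\Big)
\le\frac1\theta\sum_{n\in J}\big(a^{-1}|m|^b|n|^b\gamma_n\big)^\theta\le C|m|^{1/2}.
\]
So $C_m$ grows subexponentially in $|m|$, while $\eta_{m,0}^{\pm1}$ grow at most polynomially and $\gamma_m$ decays exponentially. This proves \eqref{cond}.

By (a), $S$ is essentially closed and $V$ is a uniform limit of elements of $\RS$. Hence $V\in\RS$ by Proposition~\ref{Pcompact}, and Theorem~\ref{TR} applies to $V$. It remains to see that the range $\RS$ of $\cM$ lies in $\cP(\omega,\sqrt{4\ve},\kappa_0/4)$. By (c), only the mean $d(0)$ needs to be checked. A Darboux transformation adds the derivative of a bounded function to the potential, so every element of $\Gamma$ preserves the mean. Since $\RS=\Gamma V$, we get $|d(0)|=|c(0)|\le\ve\le\sqrt{4\ve}$.
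\end{proof}

\end{document}
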